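\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\title{Deciding finite index in fully residually free groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FZ}{F^{\mathbb{Z}[t]}}
\newcommand{\comm}[2]{{\mathrm{Comm}_{#1}(#2)}}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
Nikolaev and Serbin proved that one can decide whether a f.g.\ subgroup $H$ of a f.g.\ fully residually free group $G$ has finite index. We give a short proof. Once $G$ is placed in Lyndon's group $\FZ$, it uses only normal forms and the tree of an amalgamated product, and it does not presuppose a solution of the membership problem. The index is finite exactly when each generator of $G$ has only finite orbits on the cosets of $H$. The finiteness statement behind this criterion also yields the Greenberg-Stallings property and the finiteness of the index of a non-abelian $H$ in its commensurator.
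\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A group is {\it fully residually free} if each of its finite subsets is mapped injectively by some homomorphism to a free group. The finitely generated (f.g.) groups with this property are also known as {\it limit groups}. Kharlampovich and Myasnikov \cite{KM} showed that all of them embed into Lyndon's group $\FZ$ \cite{L}, so algorithmic questions about limit groups become questions about f.g.\ subgroups of $\FZ$.

One such question was settled by Nikolaev and Serbin \cite[Theorem 4]{NS}: given f.g.\ subgroups $H \le G$ of $\FZ$, it is decidable whether $|G:H|$ is finite. Their proof starts from the representation of $\FZ$ by infinite words \cite{MRS1} and from the version of Stallings' foldings \cite{St} built for such words in \cite{MRS2}. It then sorts the paths of a folded graph into types, and compares the infinite periodic types of $G$ and $H$ by a pumping argument.

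The theorem can also be deduced from other substantial results. By Wilton's theorem \cite{W}, $H$ is a retract of a finite index subgroup of $G$. The retraction can be found as in \cite{GW}, and it is injective exactly when $|G:H| < \infty$. Alternatively, Pichot's estimate of the first $\ell^2$-Betti number \cite{P} bounds a finite index in a non-abelian $G$ by the rank of $H$, and this reduces the question to the membership problem, solved in \cite{MRS2}.

The proof below uses none of these results. It is an induction on amalgamated products over cyclic subgroups, and its main point is Proposition \ref{pr:thin}: if $a$ and $b$ do not commute, then a set of cosets of $H$ which meets only finitely many infinite orbits of $a$, and only finitely many infinite orbits of $b$, is finite. This statement is used twice. It shows that infinite index is always witnessed by an infinite orbit of a generator of $G$, and it guarantees the termination of the procedure which recognizes infinite orbits. Two further theorems of \cite{NS}, on the index in the commensurator and on the Greenberg-Stallings property, follow from it in a few lines. We do not treat the computation of commensurators, which is also carried out in \cite{NS}.

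Several ingredients come from earlier work. Lemma \ref{le:factors} is a simple case of the folding method of Kapovich, Weidmann and Myasnikov \cite{KWM}, which we present as a saturation of automata in the manner of Benois \cite{Be} (see also \cite{KSS}). Bumagin and Macdonald \cite{BM} used that folding method to solve the power coset membership problem in iterated extensions of centralizers. Proposition \ref{pr:power} is a form of their result, and we follow them in carrying this problem through the induction. Proposition \ref{pr:thin} is related to the finiteness results in \cite{Dah, KMRS, W}, and a similar induction over actions on trees is used to prove finiteness of an index in \cite[Section 5]{BHMS}. What we add is the formulation of Proposition \ref{pr:thin}, its direct proof, and the short derivation of the theorem from it.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Towers and their trees}
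\label{subs:towers}

A subgroup $C \le A$ is {\it malnormal} if $C \cap aCa^{-1} = 1$ for all $a \in A \setminus C$. By a {\it tower} we mean a group obtained from the trivial group by finitely many steps of the form
$$A \ \longmapsto\ L = A \ast_C B, \qquad B = C \times \Z^r,$$
where $C = \langle c \rangle$ is a malnormal, possibly trivial, cyclic subgroup of $A$. The number of steps is the {\it height} of the tower. Steps with $C = 1$ and $r = 1$ produce all f.g.\ free groups. In algorithms, a tower is given by the list of its steps, an element by a word in the generators introduced at these steps, and a subgroup by a finite generating set. For a tower $L$ of positive height, the letters $A, B, C, c$ always refer to the last step.

We use the following standard facts (see \cite[Chapter I]{Se}). In $L$ we have $A \cap B = C$, and a product of two or more factors taken alternately from $A \setminus C$ and $B \setminus C$ lies outside $A \cup B$. Every element is conjugate to a {\it cyclically reduced} one, that is, to an element of $A \cup B$ or to an alternating product of even length. Elements of finite order are conjugate into $A$ or $B$, so towers are torsion-free.

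The group $L$ acts on a tree $T$ with {\it $A$-vertices} $gA$, {\it $B$-vertices} $gB$, and edges $gC$ joining $gA$ to $gB$. We write $L_s$ for the stabilizer of a vertex or an edge $s$. An element $a$ is either {\it elliptic}, and then $T_a$ denotes its subtree of fixed points, or {\it hyperbolic}, and then $T_a$ denotes its axis, a line along which it acts by a non-trivial translation. In both cases $T_a$ meets every non-empty $a$-invariant subtree. An alternating product of even length is hyperbolic, and its axis contains the edge $C$.

Call a segment of length two a {\it turn} if its midpoint is an $A$-vertex. Every segment of length three contains a turn. Since $C$ is malnormal in $A$, the stabilizers of the two edges of a turn intersect trivially.

\begin{lemma}
\label{le:tree}
Let $a, b \in L$ be non-trivial.
\begin{enumerate}
\item[(1)] $T_{a^n} = T_a$ for all $n \ge 1$.
\item[(2)] Suppose $[a,b] \ne 1$. If $a$ and $b$ are elliptic, then $T_a \cap T_b$ is empty or a single $A$-vertex. If $a$ is hyperbolic, then $T_a \cap T_b$ is finite.
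\end{enumerate}
\end{lemma}
{\it Proof.} (1) This is clear for hyperbolic $a$. For elliptic $a$ it suffices to show that if $a$ fixes a vertex $v$ and $a^n$ fixes an edge $e$ at $v$, then $a \in L_e$. At an $A$-vertex this follows from malnormality, because $1 \ne a^n \in L_e \cap aL_ea^{-1}$. At a $B$-vertex it holds because $L_v/L_e \cong \Z^r$ is torsion-free.

(2) Stabilizers of edges and of $B$-vertices are abelian, which gives the first claim. If $a$ is hyperbolic and $T_a \cap T_b$ is infinite, then this intersection contains a ray. Far enough along the ray both $a$ and $b$ act as shifts, possibly trivial for $b$. Hence $[a,b]$ fixes a subray, so it fixes a turn and is trivial.

\hfill $\square$

\subsection{Lyndon's group and the embedding theorem}
\label{subs:lyndon}

Let $F$ be a non-abelian free group with basis $X$. The following description of $\FZ$ is the one on which \cite{NS} is based, and it may be taken as the definition of this group.

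\begin{theorem}[\cite{MR}]
\label{th:MR}
The group $\FZ$ is the union of a chain $F = G_0 < G_1 < \cdots$ with the following property. For each $i$ there is a set $U_i$ of non-trivial elements of $G_i$ such that $G_{i+1}$ is obtained by amalgamating to $G_i$, for every $u \in U_i$, a group $u^{\Z[t]} \cong (\Z[t],+)$ along $\langle u \rangle = u^{\Z}$. The centralizer of any non-trivial element of $\FZ$ is abelian and malnormal, and the centralizer of $u \in U_i$ is $u^{\Z[t]}$.
\end{theorem}

Elements of $\FZ$ are given as words in the letters $x^{\pm 1}$ and $u^\alpha$, where $x \in X$, $\alpha \in \Z[t]$, and $u \in U_i$ is itself named by a fixed word involving only $X, U_0, \ldots, U_{i-1}$. The standard decompositions of \cite{NS} are words of this kind. If a subgroup is given by a finite labeled graph, as is also done there, then a spanning tree provides such words for its generators.

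\begin{lemma}
\label{le:tower}
Given finitely many elements of $\FZ$, one can construct a tower $L \le \FZ$ containing them, and express them in its generators.
\end{lemma}
{\it Proof.} Let $u_1, \ldots, u_m$ be the elements of $\bigcup U_i$ which occur in the given words or, recursively, in the names of these elements, listed so that the level $i$ does not decrease. Let $r$ bound the degrees of all exponents which occur, and let $L_0$ be the free group on the letters of $X$ which occur. Put
$$B_j = \langle u_j \rangle \times \langle u_j^t, \ldots, u_j^{t^r} \rangle, \qquad L_j = \langle L_{j-1}, B_j \rangle.$$
If $u_j \in U_i$, then $G_{i+1} = M \ast_{\langle u_j \rangle} u_j^{\Z[t]}$, where $M$ is generated by $G_i$ and the groups $u^{\Z[t]}$ with $u \in U_i \setminus \{u_j\}$. Since $u_j \in L_{j-1} \le M$, normal forms show that $L_j = L_{j-1} \ast_{\langle u_j \rangle} B_j$. The subgroup $\langle u_j \rangle = L_{j-1} \cap u_j^{\Z[t]}$ is malnormal in $L_{j-1}$. So $L = L_m$ is as required.

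\hfill $\square$

As in \cite{NS}, the next theorem serves only to pass from abstract groups to subgroups of $\FZ$. It plays no part in the proof of Theorem \ref{th:main}.

\begin{theorem}[\cite{KM}]
\label{th:KM}
Every f.g.\ fully residually free group embeds into $\FZ$, and the images of its generators under an embedding can be computed from a finite presentation.
\end{theorem}

\section{Finite index criterion}
\label{sec:findex}

Throughout this section $L$ is a tower and $H \le L$ is finitely generated. For $g, w \in L$ the set
$$N(H,g,w) = \{ n \in \Z \mid w^n \in Hg \}$$
is empty or has the form $n_0 + m\Z$ with $m \ge 0$. The {\it power coset problem} in $L$ is to compute this set from $H$, $g$ and $w$. It includes the membership problem, since $g \in H$ if and only if $0 \in N(H,g,w)$. In a free abelian group it is solved by linear algebra over $\Z$.

\subsection{Intersections with the factors}
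\label{subs:factors}

\begin{lemma}
\label{le:factors}
Let $L = A \ast_C B$, $D \in \{A,B\}$ and $g \in L$. Then $H \cap D$ is finitely generated. Given a solution of the power coset problem in $A$, one can compute generators of $H \cap D$, decide whether $Hg \cap D$ is empty, and if it is not, find $d \in D$ with $Hg \cap D = (H \cap D)d$.
\end{lemma}
{\it Proof.} Form a finite graph consisting of loops at a vertex $o$ which spell the generators of $H$, and of a path from $o$ to a vertex $o'$ which spells $g$. Each edge has a color, $A$ or $B$, and a label in the group of that color. Crossing an edge backwards inverts its label. The labels of paths from $o$ to $o$ form $H$, and those of paths from $o$ to $o'$ form $Hg$.

For vertices $p,q$ let $D(p,q) \subseteq D$ be the set of labels of paths from $p$ to $q$, possibly empty paths, all of whose edges have color $D$. Then $D(p,p)$ is a f.g.\ subgroup and $D(p,q)$ is empty or a right coset of it. Both can be read off a spanning forest of the edges of color $D$. We enlarge the graph until
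\begin{equation}
\label{eq:sat}
A(p,q) \cap C = B(p,q) \cap C \quad \mbox{for all vertices } p,q.
\end{equation}
If an element lies in just one of these two sets, add an edge from $p$ to $q$ labeled by this element, with the color for which it was missing. The new edge has the same ends and label as an existing path, so the set of labels of all paths between two given vertices does not change. No vertices are added. Each of the finitely many sets $D(p,q) \cap C$ is empty or a coset of a subgroup of $C$, none of them decreases, and at least one increases. Ascending chains of cosets in a cyclic group stabilize, so the process stops. It is effective, because we can decide whether $c = 1$ and compute the sets $D(p,q) \cap C$ using the power coset problem in $A$ and linear algebra in $B$.

In the final graph let $d \in D$ label a path from $p$ to $q$. Among all such paths choose one which is a concatenation of the least possible number $k \ge 1$ of one-colored pieces. If $k \ge 2$, then the colors alternate and no piece has its label in $C$, since by (\ref{eq:sat}) such a piece could be replaced by one of the other color and merged with a neighbor. But then $d \notin A \cup B$. Hence $k = 1$. If the color of the path is not $D$, then $d \in A \cap B = C$ and (\ref{eq:sat}) applies. In either case $d \in D(p,q)$. Therefore $H \cap D = D(o,o)$ and $Hg \cap D = D(o,o')$.

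\hfill $\square$

\subsection{Thin sets of cosets}
\label{subs:thin}

The group $L$ acts on the right on the set $\Omega$ of cosets $Hg$, $g \in L$. For $a \in L$, call a subset of $\Omega$ {\it $a$-thin} if it meets only finitely many infinite $\langle a \rangle$-orbits. It may meet any number of finite orbits.

\begin{prop}
\label{pr:thin}
If $a, b \in L$ do not commute, then every subset of $\Omega$ which is both $a$-thin and $b$-thin is finite.
\end{prop}

For the proof we attach a subtree of $T$ to each coset. A {\it core} is an $H$-invariant subtree $Y \subseteq T$ with finitely many $H$-orbits of vertices and edges. If $H = \langle h_1, \ldots, h_k \rangle$ and a finite subtree $Y_0$ contains edges $e, h_1e, \ldots, h_ke$, then $Y_0$ meets each $h_iY_0$, so $HY_0$ is a core. In particular, every finite subset of $T$ lies in a core.

Given a core $Y$ and $x = Hg \in \Omega$, put $Y_x = g^{-1}Y$. Then $Y_{xf} = f^{-1}Y_x$ for $f \in L$, and so
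\begin{equation}
\label{eq:shift}
Y_{xa^n} \cap T_a = a^{-n}(Y_x \cap T_a).
\end{equation}
For a vertex, an edge or a turn $s$, define
$$\Omega(s) = \{ x \in \Omega \mid s \subseteq Y_x \} = \{ Hg \mid gs \subseteq Y \}.$$
If $s$ is a vertex or an edge, then {\it $\Omega(s)$ is a union of finitely many $L_s$-orbits}, because $HgL_s \mapsto Hgs$ maps these orbits injectively to $H$-orbits in $Y$.

\begin{lemma}
\label{le:turn}
Suppose that Proposition \ref{pr:thin} holds for all f.g.\ subgroups of the tower $A$. Let $Y$ be a core and $v$ an $A$-vertex.
\begin{enumerate}
\item[(1)] If $a, b \in L_v$ do not commute, then every subset of $\Omega(v)$ which is $a$-thin and $b$-thin is finite.
\item[(2)] If $e$ is an edge at $v$ and $a \in L_v \setminus L_e$, then every $a$-thin subset of $\Omega(e)$ is finite.
\item[(3)] $\Omega(\tau)$ is finite for every turn $\tau$.
\end{enumerate}
\end{lemma}
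{\it Proof.} (1) The $L_v$-orbit of $Hg$ is the space of cosets of $g^{-1}Hg \cap L_v$ in $L_v \cong A$, and this subgroup is finitely generated by Lemma \ref{le:factors}. Apply the hypothesis to each of the finitely many orbits in $\Omega(v)$.

(2) Let $L_e = \langle b \rangle$. The set $\Omega(e) \subseteq \Omega(v)$ is a finite union of $\langle b \rangle$-orbits. If $b = 1$, it is finite. Otherwise it is $b$-thin and $[a,b] \ne 1$ by malnormality, so (1) applies.

(3) Let $e, e'$ be the edges of $\tau$ and $L_{e'} = \langle a \rangle$. The set $\Omega(\tau) = \Omega(e) \cap \Omega(e')$ is contained in finitely many $\langle a \rangle$-orbits. If $a = 1$, it is finite. Otherwise it is $a$-thin and $a \notin L_e$, so (2) applies at the midpoint of $\tau$.

\hfill $\square$

\medskip

\noindent {\it Proof of Proposition \ref{pr:thin}.} We use induction on the height. There is nothing to prove for the trivial group, so let $L = A \ast_C B$, with Lemma \ref{le:turn} available. Let $S \subseteq \Omega$ be $a$-thin and $b$-thin.

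First we choose a core $Y$ such that {\it $Y_x$ meets both $T_a$ and $T_b$ for every $x \in S$}. If the $\langle a \rangle$-orbit of $x$ is finite, then $Y_x$ is invariant under some $a^n$, $n \ge 1$, and so meets $T_{a^n} = T_a$ for any choice of $Y$. By (\ref{eq:shift}), whether $Y_x$ meets $T_a$ depends only on the $\langle a \rangle$-orbit of $x$. It is therefore enough to pick a point $Hg$ in each of the finitely many infinite orbits which meet $S$, and to include a vertex of $gT_a$ in $Y$. We do the same for $b$.

\smallskip

{\it Case 1: $a$ and $b$ are elliptic and $T_a \cap T_b \ne \emptyset$.} By Lemma \ref{le:tree} the intersection is a single $A$-vertex $v$. Every path from $T_a$ to $T_b$ passes through $v$, so $S \subseteq \Omega(v)$, and $S$ is finite by Lemma \ref{le:turn}(1).

\smallskip

{\it Case 2: $a$ and $b$ are elliptic and $T_a \cap T_b = \emptyset$.} Every $Y_x$, $x \in S$, contains the shortest segment joining $T_a$ to $T_b$. If this segment contains a turn, then $S$ is finite by Lemma \ref{le:turn}(3). If not, then one of its ends is an $A$-vertex, say the end $v \in T_a$. The edge $e$ of the segment at $v$ is not fixed by $a$, and $S \subseteq \Omega(e)$. So $S$ is finite by Lemma \ref{le:turn}(2).

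\smallskip

{\it Case 3: one of the elements, say $a$, is hyperbolic.} Let $J$ be the projection of $T_b$ to the line $T_a$. It is either $T_a \cap T_b$ or a single vertex, so it is finite by Lemma \ref{le:tree}. Every $Y_x$, $x \in S$, meets $J$. Choose a turn in each of the two components of $T_a \setminus J$, and let $I$ be the finite segment spanned by these turns. By Lemma \ref{le:turn}(3), after discarding finitely many points of $S$ we may assume that no $Y_x$, $x \in S$, contains either turn. Since $Y_x \cap T_a$ is connected and meets $J$, we then have
$$\emptyset \ne Y_x \cap T_a \subseteq I \quad \mbox{for all } x \in S.$$
If $x$ and $xa^n$ both lie in $S$, then $a^{-n}I$ meets $I$ by (\ref{eq:shift}), and this is possible for only finitely many $n$. Hence each $\langle a \rangle$-orbit which meets $S$ is infinite and contains only finitely many points of $S$. As $S$ is $a$-thin, it is finite.

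\hfill $\square$

In particular, the conclusions of Lemma \ref{le:turn} hold in every tower of positive height.

\subsection{Powers in a coset}
\label{subs:powers}

\begin{prop}
\label{pr:power}
There is an algorithm which, given a tower $L$, a f.g.\ subgroup $H \le L$ and elements $g, w \in L$, computes $N = N(H,g,w)$.
\end{prop}
{\it Proof.} We use recursion on the height. For the trivial group $N = \Z$. Let $L = A \ast_C B$, so that the problem is already solved in $A$. For $f, f' \in L$, Lemma \ref{le:factors} computes the intersection of $A$ with the coset $f^{-1}Hf' = (f^{-1}Hf)f^{-1}f'$, and the solution in $A$ then gives the set of $n$ such that $c^n \in f^{-1}Hf'$. This set contains $0$ if and only if $f \in Hf'$. It is non-empty if and only if the edges $fC$ and $f'C$ lie in the same $H$-orbit. So both conditions are decidable.

We can test whether an element of $A$ or $B$ lies in $C$ and, if so, write it as a power of $c$. Hence we can find a cyclically reduced conjugate of $w$. Conjugating $H$, $g$ and $w$ simultaneously does not change $N$, so we assume that $w$ is cyclically reduced. If $w$ lies in a factor $D$, then $N = \{ n \mid w^n \in Hg \cap D \}$ is found by Lemma \ref{le:factors} and the solution in $D$.

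Otherwise $w$ is hyperbolic and the edge $e = C$ lies on $T_w$. Let $Y_0$ be the union of the edges $fe$, where $f$ runs over all prefixes, including the empty one, of the given words for $g$ and for the generators of $H$. Consecutive prefixes give edges with a common vertex, so $Y_0$ is a finite subtree. Thus $Y = HY_0$ is a core which contains $e$ and $ge$, and we can decide whether a given edge lies in $Y$. Search for $m \ge 1$ such that
$$\mbox{(i)}\ \ w^m \in H, \qquad \mbox{or} \qquad \mbox{(ii)}\ \ \mbox{neither } w^me \mbox{ nor } w^{-m}e \mbox{ lies in } Y.$$
The search ends. Indeed, if (i) never holds, then the cosets $Hw^n$ are pairwise distinct. For a turn $\tau \subseteq T_w$ only finitely many of them lie in $\Omega(\tau)$, by Lemma \ref{le:turn}(3), so $w^n\tau \subseteq Y$ for only finitely many $n$. Hence the connected set $Y \cap T_w$ contains no ray, and (ii) holds for large $m$.

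In case (i) we have $N + m = N$. In case (ii), $w^ne$ lies outside $Y$ for all $|n| \ge m$, because $Y$ is connected and contains $e$. On the other hand, $n \in N$ implies $w^ne \in Hge \subseteq Y$, so $|n| < m$. In both cases $N$ is determined by testing whether $w^n \in Hg$ for $|n| < m$.

\hfill $\square$

\subsection{Finite index conditions}
\label{subs:fi}

\begin{prop}
\label{pr:criterion}
Let $G = \langle g_1, \ldots, g_k \rangle$ be a subgroup of a tower and let $H \le G$ be finitely generated. The following are equivalent:
\begin{enumerate}
\item[(1)] $|G:H| < \infty$,
\item[(2)] for every $f \in G$ and every $i$, some positive power of $fg_if^{-1}$ lies in $H$.
\end{enumerate}
\end{prop}
{\it Proof.} Condition (2) says that every $\langle g_i \rangle$ has only finite orbits on the set $S = \{ Hf \mid f \in G \}$, so it follows from (1). Conversely, assume (2). Then $S$ is $g_i$-thin for every $i$. If two of the generators do not commute, $S$ is finite by Proposition \ref{pr:thin}. If they all commute, then $G/H$ is a f.g.\ abelian torsion group, so it is finite.

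\hfill $\square$

\begin{example}
{\rm Let $G$ be free on $a$ and $b$. The subgroup $\langle a^2, b^2 \rangle$ has infinite index, so it is not enough to require (2) for $f = 1$. The normal closure of $\{a^2, b^2\}$ satisfies (2) and also has infinite index, so finite generation of $H$ is needed.}
\end{example}

\begin{theorem}
\label{th:main}
There is an algorithm which, given finite generating sets of subgroups $H \le G$ of $\FZ$, decides whether $|G:H| < \infty$. If the index is finite, the algorithm also finds it, together with a set of coset representatives.
\end{theorem}
{\it Proof.} By Lemma \ref{le:tower} we may work in a tower containing $G = \langle g_1, \ldots, g_k \rangle$. Let $W_n$ be the finite set of products of at most $n$ elements $g_i^{\pm 1}$, and let $S_n = \{ Hf \mid f \in W_n \}$. For $n = 0, 1, 2, \ldots$ perform the following two tests, which are effective by Proposition \ref{pr:power}.
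\begin{enumerate}
\item[(a)] If $S_{n+1} = S_n$, stop. In this case $S_n$ is $G$-invariant, so it consists of all cosets of $H$ in $G$, and $|G:H| = |S_n|$.
\item[(b)] If $N(H,1,fg_if^{-1}) = \{0\}$ for some $f \in W_n$ and some $i$, stop. In this case the cosets $Hfg_i^m$, $m \in \Z$, are distinct, and $|G:H| = \infty$.
\end{enumerate}
If the index is finite, then (a) eventually succeeds. If it is infinite, then (b) eventually succeeds by Proposition \ref{pr:criterion}.

\hfill $\square$

\begin{cor}
\label{cor:main}
There is an algorithm which, given a finite presentation of a fully residually free group $G$ and a finite generating set of a subgroup $H \le G$, decides whether $|G:H| < \infty$.
\end{cor}
{\it Proof.} Embed $G$ into $\FZ$ by Theorem \ref{th:KM} and apply Theorem \ref{th:main}.

\hfill $\square$

\section{Commensurator}
\label{sec:comm}

For $H \le G$, the {\it commensurator} $\comm{G}{H}$ is the subgroup of all $g \in G$ such that $H \cap g^{-1}Hg$ has finite index in both $H$ and $g^{-1}Hg$.

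\begin{theorem}[\cite{NS}]
\label{th:comm}
Let $H \le G$ be f.g.\ subgroups of $\FZ$, with $H$ non-abelian. Then $|\comm{G}{H} : H| < \infty$.
\end{theorem}
{\it Proof.} Place $G$ in a tower and choose non-commuting $a, b \in H$. If $g \in \comm{G}{H}$, then some positive powers of $a$ and $b$ lie in $g^{-1}Hg$, that is, they fix the coset $Hg$. So the set of cosets of $H$ in $\comm{G}{H}$ is $a$-thin and $b$-thin, and it is finite by Proposition \ref{pr:thin}.

\hfill $\square$

\section{Greenberg-Stallings Theorem}
\label{sec:gs}

\begin{theorem}[\cite{NS}]
\label{th:gs}
Let $K_1, K_2$ be f.g.\ subgroups of $\FZ$ and let $H \le K_1 \cap K_2$ have finite index in both of them. Then $H$ has finite index in $G = \langle K_1, K_2 \rangle$.
\end{theorem}
{\it Proof.} The subgroup $H$ is finitely generated and $K_1, K_2 \le \comm{G}{H}$, so for non-abelian $H$ the claim follows from Theorem \ref{th:comm}. If $H = 1$, then $G = 1$, since there is no torsion. Finally, let $H$ be abelian and $1 \ne h \in H$. Every non-trivial $g \in K_1 \cup K_2$ has a non-trivial power in $H$. The centralizer of this power is abelian and contains both $g$ and $h$. Hence $G$ centralizes $h$, so $G$ is abelian and $|G:H| \le |K_1:H|\,|K_2:H|$.

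\hfill $\square$

By Theorem \ref{th:KM}, Theorems \ref{th:comm} and \ref{th:gs} hold for f.g.\ subgroups of any f.g.\ fully residually free group.

\end{document}
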